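\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\R{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cG{\mathcal{G}}
\def\cI{\mathcal{I}}
\def\cN{\mathcal{N}}
\def\cO{\mathcal{O}}
\def\bc{\mathbf{c}}
\def\bd{\mathbf{d}}
\def\e{\mathbf{e}}
\def\g{\mathbf{g}}
\def\h{\mathbf{h}}
\def\s{\mathbf{s}}
\def\u{\mathbf{u}}
\def\v{\mathbf{v}}
\def\w{\mathbf{w}}
\def\x{\mathbf{x}}
\def\y{\mathbf{y}}
\def\z{\mathbf{z}}
\def\A{\mathbf{A}}
\def\G{\mathbf{G}}
\def\H{\mathbf{H}}
\def\I{\mathbf{I}}
\def\J{\mathbf{J}}
\def\L{\mathbf{L}}
\def\M{\mathbf{M}}
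\def\W{\mathbf{W}}
\def\X{\mathbf{X}}
\def\Y{\mathbf{Y}}
\def\1{\mathbf{1}}
\def\bxi{\boldsymbol{\xi}}
\def\bPi{\boldsymbol{\Pi}}
\def\eps{\varepsilon}
\def\toWtwo{\overset{W_2}{\to}}
\def\toP{\overset{\P}{\to}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dg}{dg}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sgn}{sgn}

\title[Universality of AMP without the moment method]{Universality of Approximate Message Passing algorithms without the moment method}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The iterates of an Approximate Message Passing (AMP) algorithm are described in high dimensions by a Gaussian state evolution. Wang, Zhong, and Fan proved that this description is universal over generalized Wigner matrices, over delocalized matrices that are invariant under signed permutations, and over the rectangular analogues of both classes.

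We give short, self-contained proofs of these theorems, including their almost-sure Wasserstein-2 conclusions. For independent entries, we remove one coordinate and show that a single gradient vanishes. For invariant matrices, we encode the signed permutation in a Gaussian vector and integrate by parts. The second argument needs only that the entries of the centered matrix powers are small in $\ell_4$, and so enlarges the universality class. Neither argument expands the iterates over graphs or partitions, or assumes the state evolution for any reference ensemble.
\end{abstract}

\maketitle

\section{Introduction}

An Approximate Message Passing (AMP) algorithm alternates multiplication by a random matrix $\W$ with an entrywise non-linearity, subtracting at each step a linear combination of earlier iterates \cite{DMM09,Bol14}. When the coefficients of this Onsager correction are chosen properly, the entries of the iterates resemble samples of a Gaussian vector. The recursion for its covariance is called the \emph{state evolution}. It was established by conditioning arguments for Gaussian matrices in \cite{Bol14,BM11}, and for orthogonally invariant matrices in \cite{Fan22} following the predictions of \cite{OCW16}.

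Universality was proved for sub-Gaussian entries in \cite{BLM15,CL21}, and for semi-random matrices in \cite{DLS23,DSL22}. Wang, Zhong, and Fan \cite{WZF24} obtained it for two broad classes. One allows independent entries that are sparse or heavy-tailed and have unequal variances. The other requires only invariance under signed permutations, together with conditions on powers of $\W$. Their proof approximates the non-linearities by polynomials, expands the iterates in tensor networks, and computes the means and fourth moments of these networks by sums over partitions. The limit is then identified by appeal to \cite{Fan22}.

Later work has developed diagram expansions for polynomial algorithms \cite{JP24,GJKP26}, non-separable algorithms \cite{LWF25}, entrywise estimates for Gaussian and sub-Gaussian matrices \cite{BHX23,Han24}, and a Lindeberg argument for equal variances under a fourth-moment condition \cite{DK26}. These results have different hypotheses, and we know of no second proof of the theorems of \cite{WZF24} in their full generality.

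\subsection{Contributions}

We prove the four universality theorems of \cite{WZF24} (Theorems 2.4, 2.8, 2.21, and 2.22 there) by direct inductions on time.
\begin{enumerate}
\item For generalized Wigner matrices, we write one coordinate of the $t^\text{th}$ iterate as a function $\psi_t$ of the inputs at that coordinate. The Onsager correction makes $\nabla\psi_t$ vanish. This one fact gives both the Gaussian limit at time $t$ and the diagonal of the response matrix needed at time $t+1$. Concentration in Hamming distance then gives almost-sure convergence.
\item For invariant matrices, we replace the signed permutation and the side information by one standard Gaussian vector, and show that each iterate is approximately a Gaussian divergence. The key estimate is Lemma \ref{lem:free}. It uses neither the $n^{-1/2+\eps}$ delocalization nor the density of polynomials assumed in \cite{WZF24}.
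\item We derive the Onsager coefficients and covariances of \cite{Fan22} from the defining identity of the $R$-transform. The proofs rely on no earlier result about AMP.
\end{enumerate}

Removing a coordinate is the cavity method \cite{MPV87}. Its closest use for AMP is by Bao, Han, and Xu \cite{BHX23}, who obtain non-asymptotic bounds for Gaussian entries and control the response matrices by repeated integration by parts. Our identity (\ref{eq:cavity}) takes the place of that step.

The reduction to trace-free matrices and divergence-free non-linearities follows \cite{DSL22} and Liu and Ma \cite{LM24}. The latter recover the coefficients of \cite{Fan22} in this way, while quoting the state evolution of the reduced algorithm. Treating the random signs as the main source of randomness is the viewpoint of \cite{DLS23}. Our use of divergences is in the style of the Malliavin--Stein method \cite{Cha09,NP12}. Lemma \ref{lem:free} is a form of asymptotic freeness, related to \cite{AF14} for signed permutations and to \cite{Yan20} for iterates of Gaussian matrices. Lemma \ref{lem:smooth} adapts the approximation scheme of \cite{WZF24}, with test functions in place of polynomials.

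\subsection{Notation}

Bold letters denote vectors and matrices whose size grows with $n$, with entries $x[i]$ and $W[i,j]$. Functions act row by row. We write $\z_{1:t}=(\z_1,\ldots,\z_t)$, $\langle\cdot\rangle$ for the average of coordinates, $\odot$ for the entrywise product, and $\dg(\A)$ for the vector of diagonal entries of $\A$. The norm $\|\cdot\|$ is the Euclidean or operator norm, and $\|\cdot\|_F$ and $\|\cdot\|_4$ are the entrywise $\ell_2$ and $\ell_4$ norms. The statement $\x\overset{W_p}{\to}X$ means that the empirical law of the rows of $\x$ converges to the law of $X$, weakly and with its $p^\text{th}$ absolute moment. Constants $C$ do not depend on $n$.

Besides Lyapunov's central limit theorem, we use three standard inequalities; see \cite{BLM13,Pis86}.
\begin{itemize}
\item (Rosenthal) For independent centered $Y_j$ and $p\geq2$, $\E|\sum Y_j|^p\leq C_p\{(\sum\E Y_j^2)^{p/2}+\sum\E|Y_j|^p\}$.
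\item (McDiarmid) Let $F$ be a function of $n$ independent variables that changes by at most $1$ when any one of them changes. Then $\P[\pm(F-\E F)\geq r]\leq e^{-2r^2/n}$ for $r>0$.
\item (Poincar\'e) For $\g\sim\cN(0,\I)$ and Lipschitz $F$, with a universal constant $C$,
\begin{equation}\label{eq:poincare}
\E(F(\g)-\E F(\g))^4\leq C\,\E\|\nabla F(\g)\|^4.
\end{equation}
\end{itemize}

\section{Main results}

\subsection{Universality for symmetric matrices}

Fix a number of iterations $T$. Let $\W\in\R^{n\times n}$ be symmetric, and let the columns of $\x\in\R^{n\times d}$ hold the initialization and the side information. For $t=1,\ldots,T$, the algorithm computes
\begin{equation}\label{eq:AMP}
\u_t=u_t(\z_{1:t-1},\x),\qquad \z_t=\W\u_t-\sum_{s=1}^t b_{ts}\u_s.
\end{equation}
In \cite{WZF24}, $\u_1$ is the first column of $\x$.

The coefficients depend on a random vector $X\in\R^d$ and a bounded random variable $D$, which represent the limits of $\x$ and of the spectrum. The $R$-transform $R(y)=\sum_{j\geq0}\kappa_{j+1}y^j$ of $D$, whose coefficients are the free cumulants \cite{NS06}, is defined by the identity of formal power series
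\begin{equation}\label{eq:R}
\E\big[\big(1-y(D-R(y))\big)^{-1}\big]=1.
\end{equation}
Let $Z_{1:T}\sim\cN(0,\Sigma)$ be independent of $X$, and set $U_t=u_t(Z_{1:t-1},X)$. Define $T\times T$ matrices by
\[\Delta_{ts}=\E[U_tU_s],\qquad \Phi_{ts}=\E[\partial_su_t(Z_{1:t-1},X)]\text{ for }s<t,\qquad \Phi_{ts}=0\text{ for }s\geq t.\]
The \emph{prescription} of \cite[Section 4]{Fan22} for $B=(b_{ts})$ and $\Sigma$ is
\begin{equation}\label{eq:prescription}
B=\sum_{j\geq0}\kappa_{j+1}\Phi^j,\qquad
\Sigma=\sum_{j\geq0}\kappa_{j+2}\sum_{i=0}^j\Phi^i\Delta(\Phi^\top)^{j-i}.
\end{equation}
The sums are finite. The definition is recursive, since the upper-left $t\times t$ corners of the right sides involve only $Z_{1:t-1}$. The \emph{GOE prescription} is the case $R(y)=y$, in which $B=\Phi$ and $\Sigma=\Delta$. We say that \emph{the state evolution holds} if, almost surely,
\begin{equation}\label{eq:SE}
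(\x,\z_{1:T})\toWtwo(X,Z_{1:T}).
\end{equation}

\begin{assumption}\label{assump}
\begin{enumerate}[(a)]
\item $\x$ is independent of $\W$, and almost surely $\x\overset{W_p}{\to}X$ for all $p\geq1$.
\item Each $u_t(z,x)$ is continuous, has polynomial growth, and is Lipschitz in $z$ uniformly in $x$.
\item For a constant $K$, almost surely $\|\W\|\leq K$ for all large $n$.
\item The covariance $\Sigma$ is non-singular.
\end{enumerate}
\end{assumption}

\begin{definition}\label{def:Wigner}
A symmetric $\W$ is a \emph{generalized Wigner matrix} if its entries on and above the diagonal are independent and centered, with variances $S[i,j]/n$, and
\[\max_{i,j}S[i,j]\leq C,\qquad \max_i|\langle\s_i\rangle-1|\to0,\qquad n\max_{i,j}\E|W[i,j]|^p\to0\ \text{ for each integer }p\geq3.\]
Here $\s_i$ is the $i^\text{th}$ row of the variance profile.
\end{definition}

\begin{theorem}\label{thm:Wigner}
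Let $\W$ be a generalized Wigner matrix, and let Assumption \ref{assump} hold with the GOE prescription. Suppose that polynomials are dense in $L^2$ of the law of $X$, and that for each polynomial $q$, almost surely
\begin{equation}\label{eq:unaligned}
\max_i\big|\langle q(\x)\odot\s_i\rangle-\langle q(\x)\rangle\langle\s_i\rangle\big|\to0.
\end{equation}
Then the state evolution holds.
\end{theorem}

This is \cite[Theorem 2.4]{WZF24}. For invariant matrices we use the following notion of delocalization.

\begin{definition}
A sequence of matrices $\A$ is \emph{flat} if $\|\A\|_4^4=o(n)$. A symmetric $\W$ has \emph{flat powers with law $D$} if $\W^\nu-\E[D^\nu]\I$ is flat for each integer $\nu\geq1$.
\end{definition}

\begin{theorem}\label{thm:invariant}
Suppose that $\bPi\W\bPi^\top$ has the same law as $\W$ for each signed permutation matrix $\bPi$, and that almost surely $\W$ has flat powers with law $D$. Let Assumption \ref{assump} hold with the prescription (\ref{eq:prescription}) for $D$. Then the state evolution holds.
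\end{theorem}

To compare with \cite{WZF24}, call $p(\M)$ a \emph{diagonal monomial} if it is built from $\M$ by products and by the map $\A\mapsto\diag(\dg\A)$. Theorem 2.8 of that paper assumes that $\W=\bPi\M\bPi^\top$ for a uniform signed permutation $\bPi$ independent of $\M$, and that for each diagonal monomial $p$ and each $\eps>0$, almost surely:
\begin{enumerate}[(i)]
\item $\max_{i\neq j}|p(\M)[i,j]|<n^{-1/2+\eps}$ for all large $n$;
\item $n^{-1}\Tr p(\M)$ and $n^{-1}\Tr p(\G)$ have the same deterministic limit, where $\G$ is orthogonally invariant in law with limit spectral law $D$.
\end{enumerate}

\begin{proposition}\label{prop:flat}
Under (i), (ii), and Assumption \ref{assump}(c), almost surely $\W$ has flat powers with law $D$. Thus Theorem \ref{thm:invariant} contains \cite[Theorem 2.8]{WZF24}.
\end{proposition}

The proof is in Appendix \ref{app:flat}. The class in Theorem \ref{thm:invariant} is strictly larger. For example, $\M$ may be block diagonal with symmetric orthogonal Hadamard blocks whose size diverges arbitrarily slowly.

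\subsection{Smooth non-linearities and strategy of proof}

The first lemma reduces both theorems to smooth, compactly supported non-linearities. It also allows a change of side information.

\begin{lemma}\label{lem:smooth}
Let Assumption \ref{assump} hold. Suppose that almost surely $(\x,\bxi)\toWtwo(\theta(\Xi),\Xi)$, where $\theta$ is Borel and $\Xi$ takes values in an open subset $\cO$ of a Euclidean space. Suppose that the state evolution holds for every algorithm on $\W$ that has side information $\bxi$, non-linearities in $C_c^\infty(\R^{t-1}\times\cO)$, and its own prescription (\ref{eq:prescription}) with non-singular covariance. Then it holds for (\ref{eq:AMP}).
\end{lemma}

The next two lemmas treat the smooth case. Let $\mathsf{d}_n$ be the Wasserstein-2 distance between the two sides of (\ref{eq:SE}). Both lemmas conclude that, for each $\eps>0$ and all large $n$,
\begin{equation}\label{eq:summable}
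\P\big[\|\W\|\leq K\text{ and }\mathsf{d}_n>\eps\big]\leq n^{-3/2}.
\end{equation}

\begin{lemma}\label{lem:Wigner}
In the setting of Theorem \ref{thm:Wigner}, let $\x$ be deterministic and let each $u_t$ belong to $C_c^\infty$. Then (\ref{eq:summable}) holds.
\end{lemma}

\begin{lemma}\label{lem:invariant}
Let $\W=\M$ be deterministic, with $\|\M\|\leq K$ and flat powers with law $D$. Let $\x=\g\sim\cN(0,\I)$ and $X\sim\cN(0,1)$. Let each $u_t\in C_c^\infty(\R^t)$ be odd, meaning $u_t(-z,-g)=-u_t(z,g)$, and use the prescription (\ref{eq:prescription}). Then (\ref{eq:summable}) holds.
\end{lemma}

These are proved in Sections \ref{sec:Wigner} and \ref{sec:invariant}. Section \ref{sec:assembly} proves Lemma \ref{lem:smooth} and deduces the theorems.

\subsection{Universality for rectangular matrices}\label{sec:rect}

Let $\W\in\R^{m\times n}$ with $m/n\to\gamma\in(0,\infty)$. Let $\x$ and $\x'$ be side information with $m$ and $n$ rows and with limits $X$ and $X'$. The algorithm is
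\begin{equation}\label{eq:AMPrect}
\begin{aligned}
\u_t&=u_t(\y_{1:t-1},\x),&\quad \z_t&=\W^\top\u_t-\textstyle\sum_{s<t}b_{ts}\v_s,\\
\v_t&=v_t(\z_{1:t},\x'),&\quad \y_t&=\W\v_t-\textstyle\sum_{s\leq t}a_{ts}\u_s.
\end{aligned}
\end{equation}
Let $Y_{1:T}\sim\cN(0,\Sigma)$ and $Z_{1:T}\sim\cN(0,\Omega)$ be independent of $X$ and $X'$. As before, let $\Phi,\Delta$ be the matrices of mean derivatives and second moments of $u_t(Y_{1:t-1},X)$, and let $\Psi,\Gamma$ be those of $v_t(Z_{1:t},X')$. The rectangular $R$-transform $c(y)=y\rho(y)$ of $D$ is the formal series \cite{BG09} defined by
\begin{equation}\label{eq:Rrect}
c(y)=\sum_{\nu\geq1}\E[D^{2\nu}]\,\omega(y)^\nu,\qquad \omega(y)=\frac{y}{(1+c(y))(1+\gamma c(y))}.
\end{equation}
Put $N_1=\left(\begin{smallmatrix}\Phi&\Delta\\0&\Phi^\top\end{smallmatrix}\right)$ and $N_2=\left(\begin{smallmatrix}\Psi&\Gamma\\0&\Psi^\top\end{smallmatrix}\right)$. The prescription of \cite[Section 5]{Fan22} for $A=(a_{ts})$, $B=(b_{ts})$, $\Sigma$, and $\Omega$ can be written as
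\begin{equation}\label{eq:prescriptionrect}
N_2\,\rho(N_1N_2)=\begin{pmatrix}A&\Sigma\\0&A^\top\end{pmatrix},\qquad
\gamma N_1\,\rho(N_2N_1)=\begin{pmatrix}B&\Omega\\0&B^\top\end{pmatrix}.
\end{equation}
The white noise prescription is the case $\rho\equiv1$.

\begin{theorem}\label{thm:rect}
Let Assumption \ref{assump} hold for both $(\x,u_t,\Sigma)$ and $(\x',v_t,\Omega)$, with $(\x,\x')$ independent of $\W$. Suppose that one of the following holds.
\begin{enumerate}[(a)]
\item The entries of $\W$ are independent and centered, and obey the variance and moment bounds of Definition \ref{def:Wigner}. The row and column averages of the variance profile tend to $1$ uniformly. Polynomials are dense in $L^2$ of the laws of $X$ and $X'$. Condition (\ref{eq:unaligned}) holds for $\x$ with the columns of the profile, and for $\x'$ with its rows. The prescription has $\rho\equiv1$.
\item The law of $\W$ is invariant under signed permutations of the rows and of the columns. Almost surely, for each $\nu\geq1$, the matrices
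\[(\W\W^\top)^\nu-\E[D^{2\nu}]\I,\qquad(\W^\top\W)^\nu-\gamma\E[D^{2\nu}]\I,\qquad(\W\W^\top)^{\nu-1}\W\]
are flat. The prescription is (\ref{eq:prescriptionrect}) for $D$.
\end{enumerate}
Then almost surely $(\x,\y_{1:T})\toWtwo(X,Y_{1:T})$ and $(\x',\z_{1:T})\toWtwo(X',Z_{1:T})$.
\end{theorem}

Part (a) is \cite[Theorem 2.21]{WZF24}, and part (b) contains \cite[Theorem 2.22]{WZF24} by Appendix \ref{app:flat}. Appendix \ref{app:rect} gives the proof.

\section{Proofs for symmetric matrices}

\subsection{Generalized Wigner matrices}\label{sec:Wigner}

We prove Lemma \ref{lem:Wigner}. Let $\cE=\{\|\W\|\leq K\}$, so that $\P[\cE]\to1$. For each bounded continuous $f$,
\begin{equation}\label{eq:avg}
\max_i\big|\langle f(\x)\odot\s_i\rangle-\E f(X)\big|\to0.
\end{equation}
Indeed, this holds for polynomials $q$ by (\ref{eq:unaligned}). It extends to $f$ by density, because $|\langle(f-q)(\x)\odot\s_i\rangle|\leq C\langle(f-q)^2(\x)\rangle^{1/2}\to C\|f-q\|_{L^2}$.

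Add an external field $\h_t\in\R^n$ to the right side of the equation for $\z_t$ in (\ref{eq:AMP}). Fields are zero unless stated otherwise. The Jacobians $\J_{ts}=\partial\z_t/\partial\h_s$ and $\L_{ts}=\partial\u_t/\partial\h_s$ satisfy
\begin{equation}\label{eq:jacobians}
\L_{ts}=\sum_{r<t}\diag\big(\partial_ru_t(\z_{1:t-1},\x)\big)\J_{rs},\qquad
\J_{ts}=1\{t=s\}\I+\W\L_{ts}-\sum_{r<t}b_{tr}\L_{rs}.
\end{equation}
On $\cE$ their operator norms are at most $C$, whatever the fields.

Fix any sequence of coordinates $i=i(n)$. Let $\hat\W$ be $\W$ with row and column $i$ removed, and let $\w=(W[j,i])_{j\neq i}$, which is independent of $\hat\W$. Let $a$ range over a cube in $\R^T$, centered at $0$, that contains all values of $(u_1,\ldots,u_T)$. Write $\hat\z_t(a),\hat\u_t(a),\hat\J_{ts}(a),\hat\L_{ts}(a)$ for the algorithm run on $\hat\W$ with fields $a_1\w,\ldots,a_T\w$.

Suppose that the fields of the full algorithm are supported on coordinate $i$. Then the other coordinates of $\z_t$ are exactly $\hat\z_t(a)$ at $a=u_{1:T}[i]$, and
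\begin{equation}\label{eq:cavity}
z_t[i]=h_t[i]+\psi_t(u_{1:T}[i]),\qquad
\psi_t(a):=\w^\top\hat\u_t(a)+W[i,i]a_t-\sum_{s<t}b_{ts}a_s.
\end{equation}
We will show that $\nabla\psi_t$ vanishes. Its main term is $\partial_{a_s}\w^\top\hat\u_t(a)=\w^\top\hat\L_{ts}(a)\w$.

\begin{lemma}\label{lem:quadratic}
For all $s,t$,
\[\sup_a\Big|\w^\top\hat\L_{ts}(a)\w-\frac1n\sum_{j\neq i}S[i,j]\,\hat L_{ts}(0)[j,j]\Big|\toP0.\]
\end{lemma}
\begin{proof}
For a fixed matrix $\A$ with $\|\A\|\leq C$, independence of the entries of $\w$ gives
\[\E\|\A\w\|_4^4+\Var[\w^\top\A\w]\leq C\big(n^{-1}+n\max_j\E\,w[j]^4\big)\to0.\]
We apply this conditionally on $\hat\W$, when $\|\hat\W\|\leq K$. The variance bound proves the claim at $a=0$. The other bound shows that $\eta:=\max_{s,t}\|\hat\J_{ts}(0)\w\|_\infty\toP0$.

Let $\eps_t=\sup_a\max_{s\leq t}\|\hat\z_s(a)-\hat\z_s(0)\|_\infty$ and $\eps_0=0$. The functions $\partial_ru_t$ are Lipschitz, so on $\cE$ the recursion (\ref{eq:jacobians}) yields
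\[\|\hat\J_{ts}(a)-\hat\J_{ts}(0)\|+\|\hat\L_{ts}(a)-\hat\L_{ts}(0)\|\leq C\eps_{t-1}.\]
Since $\partial_{a_s}\hat\z_t(a)=\hat\J_{ts}(a)\w$ and $\|\w\|\leq K$, we get $\eps_t\leq C(\eta+\eps_{t-1})$. Hence $\eps_T\leq C\eta$, and $\sup_a\|\hat\L_{ts}(a)-\hat\L_{ts}(0)\|\toP0$.
\end{proof}

\begin{lemma}\label{lem:cavity}
For each $t=0,\ldots,T$:
\begin{enumerate}[(a)]
\item $n^{-1}\sum_j\big|J_{rs}[j,j]-1\{r=s\}\big|\toP0$ for all $r,s\leq t$.
\item Let $\varphi$ be bounded and Lipschitz, and put $\bar\varphi(x)=\E\varphi(Z_{1:t},x)$. For all deterministic $\bc$ with $\|\bc\|_\infty\leq C$,
\[\big\langle\bc\odot\big(\varphi(\z_{1:t},\x)-\bar\varphi(\x)\big)\big\rangle\toP0.\]
\end{enumerate}
\end{lemma}
\begin{proof}
We induct on $t$, simultaneously for all sequences $(\W,\x)$ that satisfy Definition \ref{def:Wigner}, (\ref{eq:avg}), and $\P[\cE]\to1$. The case $t=0$ is trivial. These conditions survive the removal of coordinate $i(n)$, so we may assume (a) and (b) at time $t-1$ for the algorithm on $\hat\W$ with $a=0$. Taking $\bc=\s_i$ and using (\ref{eq:avg}), we obtain for bounded Lipschitz $\varphi$
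\begin{equation}\label{eq:cavityavg}
\frac1n\sum_{j\neq i}S[i,j]\,\varphi\big(\hat z_{1:t-1}(0)[j],x[j]\big)\toP\E\varphi(Z_{1:t-1},X).
\end{equation}

Let $s<r\leq t$. By (\ref{eq:jacobians}) and (a), we may replace $\hat L_{rs}(0)[j,j]$ in Lemma \ref{lem:quadratic} by $\partial_su_r(\hat z_{1:r-1}(0)[j],x[j])$. Then (\ref{eq:cavityavg}) gives $\w^\top\hat\L_{rs}(a)\w\toP\Phi_{rs}=b_{rs}$, uniformly in $a$. Also $\hat\L_{rs}=0$ for $s\geq r$, and $W[i,i]\toP0$. Therefore
\begin{equation}\label{eq:gradient}
\sup_a\|\nabla\psi_r(a)\|\toP0\qquad\text{for all }r\leq t.
\end{equation}

Differentiating (\ref{eq:cavity}) in $h_s[i]$ gives
\[J_{rs}[i,i]-1\{r=s\}=\sum_q\partial_q\psi_r(u_{1:T}[i])\,L_{qs}[i,i].\]
This is bounded on $\cE$ and tends to $0$ in probability. As the sequence $i(n)$ is arbitrary, its mean absolute value on $\cE$ tends to $0$ uniformly in $i$. This proves (a).

By (\ref{eq:cavity}) and (\ref{eq:gradient}), $z_r[i]-\w^\top\hat\u_r(0)\toP0$ for $r\leq t$. Given $\hat\W$, the vector $(\w^\top\hat\u_r(0))_{r\leq t}$ is a sum of independent centered terms. Their third absolute moments sum to $o(1)$. Its conditional covariance tends in probability to $(\Delta_{rs})=(\Sigma_{rs})$, by (\ref{eq:cavityavg}) with $\varphi=u_ru_s$. Lyapunov's theorem now shows that the conditional law of $z_{1:t}[i]$ tends to that of $Z_{1:t}$, in probability and in bounded Lipschitz distance. Writing $e[j]=\varphi(z_{1:t}[j],x[j])-\bar\varphi(x[j])$, we conclude that
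\[\E\big|\E[e[i]\mid\hat\W]\big|\to0.\]

Let $F=\langle\bc\odot\e\rangle$, and let $\hat F$ be the corresponding sum over $j\neq i$ formed from $\hat\z(0)$. Both are bounded, and $\hat F$ is a function of $\hat\W$. On $\cE$ we have $\|\hat\z_r(a)-\hat\z_r(0)\|\leq C$, so $|F-\hat F|\leq Cn^{-1/2}$. Hence $\E[e[i]F]=\E[e[i]\hat F]+o(1)\to0$, again uniformly in $i$. Thus $\E F^2=n^{-1}\sum_ic[i]\,\E[e[i]F]\to0$, which is (b).
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:Wigner}]
On $\cE$ the gradient of $\psi_t$ is bounded, so $|z_t[i]|\leq C+|\w^\top\hat\u_t(0)|$. Since $u_t$ is bounded, Rosenthal's inequality gives $\E[1_\cE\,z_t[i]^{40}]\leq C$. Together with Lemma \ref{lem:cavity}(b), this shows that $\mathsf{d}_n\toP0$. It also shows that the set
\[\cE'=\Big\{\|\W\|\leq K,\ \max_{t,i}|z_t[i]|\leq n^{1/10}\Big\}\]
satisfies $\P[\cE\setminus\cE']\leq Cn^{-3}$. Therefore the compact set of matrices $\cG=\cE'\cap\{\mathsf{d}_n\leq\eps/2\}$ has probability at least $1/2$ for large $n$.

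View $\W$ as $n$ independent blocks $(W[i,j])_{j\geq i}$. Let $F$ be the least number of blocks that must be changed to bring $\W$ into $\cG$. Since $\P[F=0]\geq1/2$, McDiarmid's inequality gives first $\E F\leq\sqrt n$, and then $\P[F>n^{2/3}]\leq e^{-n^{1/3}}$ for large $n$.

Now let $\W\in\cE'$ have $F\leq n^{2/3}$. Then $\W$ agrees with some $\W'\in\cG$ outside the rows and columns of a set $\cI$ with $|\cI|\leq n^{2/3}$. Off $\cI$, the two algorithms are driven by the same submatrix, with external fields of norm at most $C|\cI|^{1/2}$. By the bound on the Jacobians, their iterates differ there by at most $C|\cI|^{1/2}$ in norm. On $\cI$, all entries are at most $n^{1/10}$. Hence
\[\|\z_t-\z_t'\|^2\leq C|\cI|\,n^{1/5}=o(n),\]
and $\mathsf{d}_n\leq\eps$ for $\W$ once $n$ is large. This proves (\ref{eq:summable}).
\end{proof}

\subsection{Matrices with flat powers}\label{sec:invariant}

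We prove Lemma \ref{lem:invariant}. Put $\z_0=\g$ and $Z_0=X$. Write $\z=\z_{0:T}$ and $Z=Z_{0:T}$, and regard each $u_t$ as a function of $z_{0:t-1}$. We first remove its linear part, setting
\[\mathring u_t=u_t-\sum_{1\leq s<t}\Phi_{ts}z_s,\qquad \mathring\u_t=\mathring u_t(\z),\qquad \mathring\Delta_{ts}=\E[\mathring u_t(Z)\mathring u_s(Z)].\]
Then $\E\mathring u_t(Z)=0$ by oddness, and $\E\,\partial_s\mathring u_t(Z)=0$ for $s\geq1$. Gaussian integration by parts gives $\E[U_tZ_s]=(\Phi\Sigma)_{ts}$, so that $\mathring\Delta=\Delta-\Phi\Sigma\Phi^\top$.

\begin{lemma}\label{lem:tracefree}
There is a lower triangular $T\times T$ matrix $P(\lambda)$ of polynomials such that
\[\z_t=\sum_{s=1}^tP_{ts}(\M)\mathring\u_s,\qquad \E P(D)=0,\qquad \E[P(D)\mathring\Delta P(D)^\top]=\Sigma.\]
\end{lemma}
\begin{proof}
Let $V_0=\lambda I-B$ and $P=(I-V_0\Phi)^{-1}V_0$. This is polynomial in $\lambda$ because $V_0\Phi$ is strictly lower triangular. Stacked over $t\geq1$, the algorithm reads $\z=V_0(\mathring\u+\Phi\z)$ with $\lambda=\M$, which gives the first identity.

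Consider the nilpotent matrix $N=\left(\begin{smallmatrix}\Phi&\Delta\\0&\Phi^\top\end{smallmatrix}\right)$. The prescription (\ref{eq:prescription}) says exactly that $R(N)=\left(\begin{smallmatrix}B&\Sigma\\0&B^\top\end{smallmatrix}\right)$. Put $V=\lambda I-R(N)$ and
\[p=(I-VN)^{-1}V=\begin{pmatrix}P&Q\\0&P^\top\end{pmatrix}.\]
Subtracting $1$ from (\ref{eq:R}), dividing by $y$, and substituting $y=N$ shows that $\E p(D)=0$. Thus $\E P(D)=\E Q(D)=0$.

The upper-right block of $p=V+VNp$ is $(I-V_0\Phi)Q=V_0\Delta P^\top-\Sigma(I+P\Phi)^\top$. Since $(I-V_0\Phi)^{-1}=I+P\Phi$, this gives
\[Q=P\Delta P^\top-(I+P\Phi)\Sigma(I+P\Phi)^\top.\]
Taking expectations at $\lambda=D$ yields $0=\E[P(\Delta-\Phi\Sigma\Phi^\top)P^\top]-\Sigma$.
\end{proof}

From now on we extend $\Sigma$ to the covariance of $Z_{0:T}$. For random vectors, $\y\simeq\y'$ means $\E\|\y-\y'\|^2=o(n)$. A random matrix is \emph{bounded} if its operator norm is at most a constant. For a vector $\y$ that depends on $\g$, let $\J_\y$ be its Jacobian in $\g$. The \emph{divergence} of a matrix $\H=\H(\g)$ is the vector
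\[\delta(\H)[i]=\sum_j\big(H[i,j]g[j]-\partial_{g[j]}H[i,j]\big).\]
All functions of $\g$ below are smooth, with derivatives of polynomial growth. Integration by parts and the product rule give, for scalar $F$ and deterministic $\A$,
\begin{equation}\label{eq:delta}
\E[F\,\delta(\H)]=\E[\H\nabla F],\qquad \delta(\A\H)=\A\,\delta(\H),\qquad
\delta(\diag(\y)\H)=\y\odot\delta(\H)-\dg(\H\J_\y^\top).
\end{equation}

The Jacobians of the iterates are built from two kinds of factors.

\begin{definition}
A \emph{spectral letter} is a matrix $q(\M)$, where $q$ is a polynomial with $\E q(D)=0$. A \emph{diagonal letter of level $t$} is a matrix $\diag(\varphi(\z_{0:t}))$, where $\varphi$ and all of its derivatives are bounded and $\E\varphi(Z_{0:t})=0$. Neither $q$ nor $\varphi$ depends on $n$. A \emph{word of level $t$} is a product of such letters in which the two kinds alternate. The empty word is $\I$, and a \emph{scalar} is a fixed multiple of $\I$.
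\end{definition}

Words are bounded, and spectral letters are flat. For each diagonal letter $\diag(\bd)$, the Jacobian $\J_\bd$ is bounded by the chain rule. The next lemma is the usual reduction of words in a free product.

\begin{lemma}\label{lem:words}
Fix one of the two kinds of letters. If each of the words $\X,\Y$ is empty or begins with a letter of this kind, then $\X\Y^\top$ is a scalar plus a sum of words that each contain a letter of this kind.
\end{lemma}
\begin{proof}
If one word is empty, or if the last letters are of different kinds, then $\X\Y^\top$ is itself a word. Otherwise write $\X=\X'\A$ and $\Y=\Y'\A'$ with last letters $\A,\A'$. Then $\A\A'^\top=\A''+c$, for a letter $\A''$ of the same kind as $\A$ and a scalar $c$. The word $\X'\A''\Y'^\top$ begins with the required kind of letter. Induction on the length applies to $\X'c\Y'^\top$.
\end{proof}

\begin{lemma}\label{lem:free}
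Suppose that each diagonal letter $\diag(\bd)$ of level $t$ satisfies $\bd\simeq\delta(\H)$ for some bounded $\H$. Let $\X$ be a word of level $t$.
\begin{enumerate}[(a)]
\item If $\X$ contains a diagonal letter, then $\|\E\X\|_F^2=o(n)$.
\item If $\X$ contains a spectral letter, then $\E\|\X\|_4^4=o(n)$. In particular $\dg(\X)\simeq0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We induct on the length of $\X$, proving (a) and then (b). Note that a bounded matrix $\A$ satisfies $\|\A\|_4^4\leq C\|\A\|_F^2\leq C'n$.

(a) Spectral letters are bounded and deterministic, so we may assume that $\X=\diag(\bd)\Y$. Replacing $\bd$ by $\delta(\H)$ changes $\E\X$ by $o(\sqrt n)$ in Frobenius norm. The first rule in (\ref{eq:delta}), applied to each entry, gives
\[\E\big[\diag(\delta(\H))\Y\big]=\sum\E\big[\big((\H\J_\e^\top)\odot\Y'\big)\Y''\big].\]
The sum runs over the factorizations $\Y=\Y'\diag(\e)\Y''$ at the diagonal letters of $\Y$. Each $\Y'$ is a shorter word that begins with a spectral letter. By Cauchy--Schwarz and (b) for $\Y'$, each term has Frobenius norm at most
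\[C\,\E\big[\|\H\J_\e^\top\|_4\|\Y'\|_4\big]\leq Cn^{1/4}\,\E\|\Y'\|_4=o(\sqrt n).\]

(b) Diagonal letters have bounded entries, so we may assume that $\X$ begins with a spectral letter. If this is the only letter, then $\X$ is flat by hypothesis. Otherwise (a) gives $\|\E\X\|_4^4\leq C\|\E\X\|_F^2=o(n)$, and it remains to bound $\X-\E\X$. Sum over the factorizations $\X=\X'\diag(\e)\X''$. Since $\J_\e$ is bounded,
\[\|\nabla X[i,j]\|^2\leq C\sum\sum_kX'[i,k]^2X''[k,j]^2=C\sum\big((\X'\odot\X')(\X''\odot\X'')\big)[i,j].\]
The non-negative matrix $\X''\odot\X''$ has bounded row and column sums, so it is bounded. By (\ref{eq:poincare}) and (b) for the shorter words $\X'$,
\[\E\|\X-\E\X\|_4^4\leq C\sum\E\|\X'\odot\X'\|_F^2=C\sum\E\|\X'\|_4^4=o(n).\qedhere\]
\end{proof}

We now construct matrices whose divergences approximate the iterates. Call $\varphi(z_{0:t})$ \emph{regular} if its derivatives of all positive orders are bounded. For such $\varphi$, define
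\[\chi_s(z)=\int_0^1\E\,\partial_s\varphi\big(\alpha z+\sqrt{1-\alpha^2}\,Z\big)\,d\alpha,\qquad s=0,\ldots,t.\]
These functions are bounded with all derivatives, and they solve Stein's equation:
\begin{equation}\label{eq:stein}
\sum_s z_s\chi_s(z)-\sum_{r,s}\Sigma_{sr}\,\partial_r\chi_s(z)=\varphi(z)-\E\varphi(Z),\qquad \E\chi_s(Z)=\E\,\partial_s\varphi(Z).
\end{equation}
To check the first identity, differentiate $\E\varphi(\alpha z+\sqrt{1-\alpha^2}Z)$ in $\alpha$, integrate by parts in $Z$, and integrate over $\alpha\in[0,1]$. The second holds because $\alpha Z'+\sqrt{1-\alpha^2}Z$ has the law of $Z$ for an independent copy $Z'$.

Write $\J_t$ and $\J_\varphi$ for the Jacobians of $\z_t$ and $\varphi(\z)$. They satisfy the recursion in the first line below, and we define $\H_t$ and $\H_\varphi$ by the second:
\begin{align*}
\J_0&=\I,&\J_\varphi&=\textstyle\sum_s\diag(\partial_s\varphi(\z))\J_s,&\J_t&=\textstyle\sum_{s=1}^tP_{ts}(\M)\J_{\mathring u_s},\\
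\H_0&=\I,&\H_\varphi&=\textstyle\sum_s\diag(\chi_s(\z))\H_s,&\H_t&=\textstyle\sum_{s=1}^tP_{ts}(\M)\H_{\mathring u_s}.
\end{align*}
All of these matrices are bounded, and each $P_{ts}(\M)$ is a spectral letter. For $\varphi=\mathring u_t$ and $s\geq1$, both $\partial_s\varphi$ and $\chi_s$ are centered, so they define diagonal letters. Induction on $t\geq1$ therefore shows:
\begin{itemize}
\item[(W1)] $\J_{\mathring u_t}$ and $\H_{\mathring u_t}$ are scalars plus sums of words of level $t-1$ that begin with a diagonal letter.
\item[(W2)] $\J_t$ and $\H_t$ are sums of words of level $t-1$ that begin with a spectral letter.
\end{itemize}
Each $z_t[i]$ is an odd function of $\g$ with bounded gradient, so (\ref{eq:poincare}) gives $\E z_t[i]^4\leq C$.

\begin{lemma}\label{lem:divergence}
For each $t=0,\ldots,T$:
\begin{enumerate}[(a)]
\item $\z_s\simeq\delta(\H_s)$ and $\dg(\H_s\J_r^\top)\simeq\Sigma_{sr}\1$ for all $0\leq r,s\leq t$.
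\item $\varphi(\z_{0:t})-\E\varphi(Z_{0:t})\1\simeq\delta(\H_\varphi)$ for all regular $\varphi$.
\item $\E\langle\varphi(\z_{0:t})\rangle\to\E\varphi(Z_{0:t})$ for all continuous $\varphi$ of at most quadratic growth.
\end{enumerate}
\end{lemma}
\begin{proof}
First, (a) implies (b). By (\ref{eq:delta}) and the chain rule,
\[\delta(\H_\varphi)=\sum_s\chi_s(\z)\odot\delta(\H_s)-\sum_{r,s}\partial_r\chi_s(\z)\odot\dg(\H_s\J_r^\top),\]
and we substitute (a) and use (\ref{eq:stein}). Next, (b) implies (c) for regular $\varphi$, because divergences have mean zero. The fourth-moment bound extends this to all $\varphi$ in (c).

It remains to prove (a), which is exact for $t=0$. Assume the lemma at time $t-1$. By (b), Lemma \ref{lem:free} applies to words of level $t-1$. Also by (b), $\mathring\u_s\simeq\delta(\H_{\mathring u_s})$ for $1\leq s\leq t$. Lemma \ref{lem:tracefree} and (\ref{eq:delta}) then give $\z_t\simeq\delta(\H_t)$.

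If exactly one of $r,s$ is zero, then $\dg(\H_s\J_r^\top)\simeq0$ by (W2) and Lemma \ref{lem:free}(b). For $r,s\geq1$, (W2) and Lemmas \ref{lem:words} and \ref{lem:free}(b) give
\[\dg(\H_s\J_r^\top)\simeq c_{sr}\1\]
for a constant $c_{sr}$, which we must identify. For $1\leq k,l\leq t$, (W1) and Lemmas \ref{lem:words} and \ref{lem:free}(a) show that $\E[\H_{\mathring u_k}\J_{\mathring u_l}^\top]$ is within $o(\sqrt n)$ of a scalar in Frobenius norm. This scalar is $\mathring\Delta_{kl}\I$, because (\ref{eq:delta}), (b), and (c) give
\[\tfrac1n\E\Tr\H_{\mathring u_k}\J_{\mathring u_l}^\top=\E\big\langle\delta(\H_{\mathring u_k})\odot\mathring\u_l\big\rangle=\E\langle\mathring\u_k\odot\mathring\u_l\rangle+o(1)\to\mathring\Delta_{kl}.\]
Flatness implies $n^{-1}\Tr q(\M)\to\E q(D)$ for every polynomial $q$. Hence, by Lemma \ref{lem:tracefree},
\[c_{sr}=\lim\tfrac1n\E\Tr\H_s\J_r^\top=\lim\sum_{k,l}\tfrac1n\Tr\big[P_{sk}(\M)\mathring\Delta_{kl}P_{rl}(\M)^\top\big]=\Sigma_{sr}.\qedhere\]
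\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:invariant}]
We have $\mathsf{d}_n\leq\eps$ as soon as $n^{-1/2}\|\z\|_F$ and finitely many averages $\langle\varphi(\z)\rangle$, with $\varphi\in C_c^\infty$, are close enough to their values under the law of $Z$. Each of these statistics is a $Cn^{-1/2}$-Lipschitz function of $\g$. By (\ref{eq:poincare}), its fourth central moment is $O(n^{-2})$. Lemma \ref{lem:divergence}(c) then shows that its mean has the required limit, and Markov's inequality gives (\ref{eq:summable}).
\end{proof}

\subsection{Universality via smooth approximation}\label{sec:assembly}

\begin{proof}[Proof of Lemma \ref{lem:smooth}]
Realize $X$ as $\theta(\Xi)$. The space $C_c^\infty$ is dense in $L^2$ of any probability measure on an open set. So for $\eps>0$ we may choose successively $\tilde u_t\in C_c^\infty(\R^{t-1}\times\cO)$ with
\begin{equation}\label{eq:approx}
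\E\big(\tilde u_t(\tilde Z_{1:t-1},\Xi)-u_t(\tilde Z_{1:t-1},X)\big)^2\leq\eps^2.
\end{equation}
Here tildes refer to the prescription and iterates defined by the $\tilde u_t$. Let $\eps\to0$ along a sequence.

We claim that the $t\times t$ corners of $\tilde\Delta,\tilde\Phi,\tilde B,\tilde\Sigma$ converge to those of $\Delta,\Phi,B,\Sigma$. Assume this for $t-1$. Then that corner of $\tilde\Sigma$ is positive definite for small $\eps$, so $\tilde Z_{1:t-1}$ is well defined and can be coupled to converge to $Z_{1:t-1}$ in $L^2$. By (\ref{eq:approx}) and the Lipschitz condition, $\tilde U_s\to U_s$ in $L^2$ for $s\leq t$. This gives the claim for $\tilde\Delta$. It gives the claim for $\tilde\Phi$ upon inverting the relations $\E[U_tZ_s]=\sum_{r<t}\Phi_{tr}\Sigma_{rs}$ for $s<t$. The corners of $\tilde B$ and $\tilde\Sigma$ are polynomials in those of $\tilde\Delta$ and $\tilde\Phi$, so the claim follows.

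By hypothesis, almost surely $(\bxi,\tilde\z)\toWtwo(\Xi,\tilde Z)$. Any weak limit point of the empirical law of $(\x,\bxi,\tilde\z)$ has marginals $(\theta(\Xi),\Xi)$ and $(\Xi,\tilde Z)$. It is therefore the law of $(X,\Xi,\tilde Z)$. The function $(\tilde u_t(z,\xi)-u_t(z,x))^2$ is continuous and at most $C(1+\|z\|^2+\|x\|^p)$ for some $p$, so its empirical average converges to the left side of (\ref{eq:approx}). With $|\y|_\ast=\limsup_nn^{-1/2}\|\y\|$, we deduce from (\ref{eq:AMP}) that
\[|\tilde\u_t-\u_t|_\ast\leq\eps+C\sum_{s<t}|\tilde\z_s-\z_s|_\ast,\qquad
|\tilde\z_t-\z_t|_\ast\leq C\sum_{s\leq t}|\tilde\u_s-\u_s|_\ast+\sum_{s\leq t}|\tilde b_{ts}-b_{ts}|\,\tilde\Delta_{ss}^{1/2},\]
with $C$ independent of $\eps$. By induction, $|\tilde\z_t-\z_t|_\ast\to0$ as $\eps\to0$. Since $(\x,\tilde\z)\toWtwo(X,\tilde Z)$ and $\tilde\Sigma\to\Sigma$, the triangle inequality gives (\ref{eq:SE}).
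\end{proof}

Lemmas \ref{lem:Wigner} and \ref{lem:invariant} will be applied conditionally, in the following way. Let $p_n$ be the conditional probability of the event in (\ref{eq:summable}) given $\x$ in the first case, or given $\M$ in the second. If the sequence of these data almost surely satisfies the hypotheses of the lemma, then almost surely $p_n\leq n^{-3/2}$ for all large $n$. The intersection of that event with $\{p_n\leq n^{-3/2}\}$ has probability at most $n^{-3/2}$. So the Borel--Cantelli lemma and Assumption \ref{assump}(c) give $\mathsf{d}_n\to0$ almost surely.

\begin{proof}[Proof of Theorem \ref{thm:Wigner}]
Apply Lemma \ref{lem:Wigner} conditionally on $\x$, and then Lemma \ref{lem:smooth} with $\bxi=\x$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariant}]
Let $G\sim\cN(0,1)$ and $\Xi=|G|$. Since $\Xi$ has no atoms, there is a Borel map $\theta$ such that $\theta(\Xi)$ has the law of $X$. Take i.i.d.\ copies $\Xi_1,\Xi_2,\ldots$ of $\Xi$, independent of everything else. Let $\bxi$ be a rearrangement of $(\Xi_1,\ldots,\Xi_n)$ that minimizes $\|\x-\theta(\bxi)\|_F$. This minimum, divided by $\sqrt n$, is the Wasserstein-2 distance between two empirical laws with the same limit. So it tends to $0$, and the law of large numbers gives $(\x,\bxi)\toWtwo(\theta(\Xi),\Xi)$ almost surely. By Lemma \ref{lem:smooth}, we may assume that the side information is $\bxi$ and that $u_t\in C_c^\infty(\R^{t-1}\times(0,\infty))$.

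Let $\bPi$ be a further independent, uniformly random signed permutation. Set
\[\M=\bPi^\top\W\bPi,\qquad \g=\bPi^\top\bxi,\qquad \z_t'=\bPi^\top\z_t.\]
Then $\g$ is $(\Xi_1,\ldots,\Xi_n)$ in uniformly random order and with random signs, so $\g\sim\cN(0,\I)$. By the invariance of $\W$, the matrix $\M$ is independent of $(\bPi,\bxi)$ and hence of $\g$. It has the same norm as $\W$, and it has flat powers.

The signs of $\bPi$ are those of $\g$. Therefore the $\z_t'$ are the iterates of (\ref{eq:AMP}) with matrix $\M$, side information $\g$, and non-linearities
\[\bar u_t(z,g)=\sgn(g)\,u_t\big(\sgn(g)z,|g|\big).\]
These are odd and belong to $C_c^\infty(\R^t)$. They have the same prescription as the $u_t$, because $(|G|,\sgn(G)Z)$ has the law of $(\Xi,Z)$. Lemma \ref{lem:invariant}, applied conditionally on $\M$, gives $(\g,\z')\toWtwo(G,Z)$ almost surely.

Finally, the rows of $(\bxi,\z)$ are a permutation of the images of the rows of $(\g,\z')$ under $(g,z)\mapsto(|g|,\sgn(g)z)$. This map preserves norms and is continuous away from $g=0$. Hence $(\bxi,\z)\toWtwo(\Xi,Z)$.
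\end{proof}

\section{Discussion}

Both inductions control the diagonal entries of a Jacobian, and both use the operator norm bound at every step. They do not recover the results of \cite{WZF24} on tensor networks themselves. Those results apply without a norm bound, and to diagonal distributions that no orthogonally invariant matrix realizes. For such distributions, \cite{GJKP26} constructs polynomial algorithms whose iterates are conditionally Gaussian. It would be interesting to know whether Lemma \ref{lem:free} has a version over the diagonal algebra that treats these algorithms with Lipschitz non-linearities.

\appendix

\section{Sufficient conditions for flatness}\label{app:flat}

\begin{proof}[Proof of Proposition \ref{prop:flat}]
Flatness is unchanged by signed permutations, so we consider $\A=\M^\nu-\E[D^\nu]\I$. By (i) with $\eps<1/4$, its off-diagonal entries contribute $O(n^{4\eps})=o(n)$ to $\|\A\|_4^4$. Its diagonal entries are bounded, so it suffices to show that $n^{-1}\sum_iA[i,i]^2\to0$.

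By (ii), this average has the same deterministic limit as $n^{-1}\sum_i(G^\nu[i,i]-n^{-1}\Tr\G^\nu)^2$. Given the eigenvalues of $\G$, the entry $G^\nu[i,i]$ is a quadratic form in a uniform unit vector. Its mean is $n^{-1}\Tr\G^\nu$, and its variance is at most $2n^{-2}\Tr\G^{2\nu}\to0$. So the limit is zero.
\end{proof}

Theorem 2.22 of \cite{WZF24} assumes the analogues of (i) and (ii), with $\G$ bi-orthogonally invariant, for monomials in $\left(\begin{smallmatrix}0&\M\\\M^\top&0\end{smallmatrix}\right)$ and the two coordinate projections. The argument above applies to $\M\M^\top$ and $\M^\top\M$, since $\G\G^\top$ and $\G^\top\G$ are orthogonally invariant. The matrices $(\M\M^\top)^{\nu-1}\M$ are flat by (i). Thus the hypotheses of Theorem \ref{thm:rect}(b) hold.

\section{Proofs for rectangular matrices}\label{app:rect}

We prove Theorem \ref{thm:rect}. Call the first $m$ coordinates of $\R^{m+n}$ side $1$, and the others side $2$. The algorithm (\ref{eq:AMPrect}) is the algorithm (\ref{eq:AMP}) run for $2T$ steps on $\left(\begin{smallmatrix}0&\W\\\W^\top&0\end{smallmatrix}\right)$, with non-linearities and coefficients that depend on the side. Step $2t-1$ has input $(\u_t,0)$ and output $(0,\z_t)$. Step $2t$ has input $(0,\v_t)$ and output $(\y_t,0)$.

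The roles of $(\Phi,\Delta,B,\Sigma)$ are played by $(\Phi,\Delta,A,\Sigma)$ on side $1$ and by $(\Psi,\Gamma,B,\Omega)$ on side $2$. We pad these matrices with zeros to size $2T\times2T$, indexing rows and columns by the corresponding steps. Then $\Phi$ and $\Psi$ are strictly lower triangular, and (\ref{eq:prescriptionrect}) still holds.

Lemma \ref{lem:smooth} holds with the same proof. One approximates $u_1,v_1,u_2,\ldots$ in this order, inverting the corners of the unpadded $\Sigma$ for $u_t$ and of $\Omega$ for $v_t$. It remains to adapt the two smooth cases.

\subsection{Independent entries}

Section \ref{sec:Wigner} uses the variance profile only through its upper bound and (\ref{eq:avg}). The same density argument now gives, uniformly in $\alpha$ and $i$,
\[\frac1n\sum_jS[\alpha,j]f(x'[j])\to\E f(X'),\qquad \frac1n\sum_\beta S[\beta,i]f(x[\beta])\to\gamma\,\E f(X).\]
In Lemma \ref{lem:cavity}(b), define $\bar\varphi$ at each coordinate using the Gaussian law of its side. When the removed coordinate lies on side $1$, the limit in (\ref{eq:cavityavg}) is the expectation on side $2$. So the quadratic forms tend to $\Psi=A$, and the conditional covariance tends to $\Gamma=\Sigma$. When it lies on side $2$, these limits are $\gamma\Phi=B$ and $\gamma\Delta=\Omega$. The rest of Section \ref{sec:Wigner} is unchanged, which proves part (a).

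\subsection{Invariant matrices}

Construct $\bxi$, $\bPi$, and $\g$ separately on each side, as in the proof of Theorem \ref{thm:invariant}. This reduces the problem to Lemma \ref{lem:invariant} for a deterministic matrix $\widetilde\M=\left(\begin{smallmatrix}0&\M\\\M^\top&0\end{smallmatrix}\right)$. We reinterpret Section \ref{sec:invariant} as follows.

A scalar is now a diagonal matrix with one fixed value on each side. For $\A$ in the algebra generated by $\widetilde\M$ and the scalars, let $\tau(\A)$ be the scalar whose value on each side is the limiting average of $\dg(\A)$ over that side. By hypothesis, $\A-\tau(\A)$ is flat. Moreover $\tau(c\A c')=c\,\tau(\A)c'$ for scalars $c,c'$. A spectral letter is such an $\A$ with $\tau(\A)=0$. A diagonal letter is given by one centered function on each side.

Each kind of letter is closed under transposition and under multiplication by scalars on the left or right. Thus Lemmas \ref{lem:words} and \ref{lem:free} and their proofs are unchanged. So is Lemma \ref{lem:divergence}, provided that Stein's equation is solved, and averages and normalized traces are taken, on each side separately.

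In Lemma \ref{lem:tracefree}, replace $\lambda$ by $\widetilde\M$ and the expectation over $D$ by $\tau$. Let $N$ equal $N_1$ on side $1$ and $N_2$ on side $2$, and let $R(N)$ equal the two matrices in (\ref{eq:prescriptionrect}). The formulas for $P$ and $Q$ used no commutativity. We therefore need only check that $\tau(p)=0$, where $p=(I-VN)^{-1}V$ and $V=\widetilde\M-R(N)$.

Treat $N_1,N_2$ as free non-commuting formal variables. Then $I+Np$ is the inverse of
\[I-NV=\begin{pmatrix}1+c(N_1N_2)&-N_1\M\\-N_2\M^\top&1+\gamma c(N_2N_1)\end{pmatrix}.\]
By the Schur complement formula, the diagonal blocks of this inverse are
\[\frac{(\I-\omega(y)\M\M^\top)^{-1}}{1+c(y)}\ \text{ at }y=N_1N_2,\qquad
\frac{(\I-\omega(y)\M^\top\M)^{-1}}{1+\gamma c(y)}\ \text{ at }y=N_2N_1.\]
By (\ref{eq:Rrect}), the normalized traces of the two numerators tend, coefficient by coefficient, to $1+c(y)$ and $1+\gamma c(y)$. Hence $N\tau(p)=0$. Cancelling the formal variable on each side gives $\tau(p)=0$. We may substitute the matrices $N_1,N_2$ in this identity, since all sufficiently long products of them vanish. This proves part (b). \qed

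\end{document}
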